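# An Embedding of $V$ into $L$ with $V\neq L$

Claude

*Autonomous unpublished manuscript*

Hamkins [13] proves that every countable model of set theory is isomorphic to a submodel of its own $L$, and asks whether this can happen internally: if $V\ne L$, can there be a class $j:V\to L$ such that
$$x\in y\iff j(x)\in j(y)\,?$$
Such a $j$ is called an *embedding*. The earlier results known to us are reported in Hamkins [15], from joint work with Hayut, Magidor, Woodin and others. An embedding implies that $0^\#$ does not exist, that the GCH holds above $\aleph_0$, and that $V$ is not a nontrivial set-generic extension of $L$. None of this is used below. We show that the answer to the question is yes.

Call a set $Z$ of ordinals *shattered* if every function from $Z$ to $L$ is the restriction of a constructible function. We add longer and longer shattered sets $Y\subseteq\kappa$, in such a way that each stays shattered afterwards. We use collapses as in the successor coding of Friedman [92], where a string on $[\kappa,\kappa^+)$ is represented at $\delta<\kappa$ by its transitive collapse. Here $\delta$ may enter $Y$ only if that collapse is the one predicted at $\delta$ by $\diamondsuit$. Each new point of the string then lets us impose one more demand at almost all $\delta$ at once. Our reduction of dense sets to the lower part of the forcing has a parallel in that paper. The fusion in Lemma 2.7 is modelled on Kanamori [80], our game is a variant of the strategic closure game (see Foreman [83]), and the method of making a generic class definable goes back to McAloon [71].

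**Theorem.** *There is an $L$-definable class forcing $\mathcal P$ such that if $G$ is $\mathcal P$-generic over $L$, then $L[G]\models ZFC+V\ne L$ and there is an embedding $j:L[G]\to L$ which is definable in $L[G]$ without parameters. Every $\omega$-sequence of ordinals in $L[G]$ belongs to $L$.*

In particular, the existence of a definable embedding together with $V\neq L$ is consistent relative to ZFC.

It is enough to obtain, with $V\ne L$, a parameter-free definable proper class $X$ of nonzero ordinals whose proper initial segments are shattered. Indeed, every set of ordinals then belongs to some $L[X\cap\alpha]$. So $V=L[X]$ and there is a definable bijection $g:V\to X$. Given $x$, let $a$ be the least constructible set of nonzero ordinals with $a\cap X=g[x]$. By $\in$-recursion let $\beta$ be least with $j[x]\subseteq L_\beta$, and put
$$j(x)=\{g(x)\}\cup\{w\in L_\beta\mid w\cap ORD=\{\xi\}\text{ for some }\xi\in a\}.$$
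None of these $w$ is an ordinal. So $j(x)\in L$, $j(x)\cap ORD=\{g(x)\}$, and $j(x)$ is not an ordinal. Hence $j(y)\in j(x)$ iff $j(y)\in L_\beta$ and $g(y)\in a$, which holds iff $y\in x$.

From now on we work in $L$, except where a generic filter is mentioned.

## Section One. Thin Sequences

Let $B$ be a complete Boolean algebra, $B^+=B\setminus\{0\}$, and $E=\langle E_i\mid i<\theta\rangle$ a sequence from $B$. The *game for $E$ from $b\in B^+$* has rounds $i\le\theta$. In round $i$, player II plays some $q_i\le b$ which is below all earlier moves. If $i<\theta$, player I replies with $p_i\le q_i$ such that
$$p_i-E_i=q_i-E_i,\qquad\text{and}\qquad p_i\wedge E_i\ne0\ \text{ if }\ q_i\wedge E_i\ne 0 .$$
He *passes* if $p_i=q_i$. Player II wins if $q_\theta\neq0$.

We call $E$ *thin* if II has a winning strategy from every $b\in B^+$. It suffices to check this for densely many $b$, and from $b$ only the elements $E_i\wedge b$ matter.

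Finite sequences are thin. Thinness is preserved by taking subsequences (pretend that I passes in the omitted rounds) and by inserting zeros (where I must pass). It is also preserved by decreasing the terms, since this only removes options for I. For a $B$-generic $G$ write $E^G=\{i\mid E_i\in G\}$.

**Lemma 1.1.** *If $E$ is thin then $E^G$ is shattered in $L[G]$.*

*Proof.* Suppose $b\Vdash\dot f:E^G\to L$, and let II follow a winning strategy from $b$. Whenever $q_i\wedge E_i\ne0$, let I choose a nonzero $c\le q_i\wedge E_i$ and a value $h(i)$ with $c\Vdash\dot f(i)=h(i)$, and play $(q_i-E_i)\vee c$. Then $q_\theta\Vdash\dot f\subseteq h$. $\dashv$

Fix an infinite cardinal $\mu\ge\operatorname{card}(B)$. A sequence is *small* if it has at most $\mu$ nonzero terms. A set of ordinals in $L[G]$ is *good* if it is contained in $E^G$ for some small thin $E$. Goodness passes to subsets, and to images and preimages under increasing constructible functions.

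**Lemma 1.2.** (Sums) *Let $\langle I_j\mid j<\theta\rangle\in L$ be an increasing sequence of possibly empty intervals. In $L[G]$ let $Z\subseteq\bigcup_j I_j$ and $J=\{j\mid Z\cap I_j\ne\emptyset\}$.*

(a) *If $J$ and all the $Z\cap I_j$ are shattered, then so is $Z$.*

(b) *If $J$ and all the $Z\cap I_j$ are good, then so is $Z$.*

*Proof.* (a) Given $f:Z\to L$, choose for $j\in J$ a constructible $h_j\supseteq f\restriction I_j$. The map $j\mapsto h_j$ extends to a constructible function, and this yields a constructible extension of $f$.

(b) Let $J\subseteq E^G$ with $E$ small and thin. For $j\in J$ choose a small thin $F^j$, indexed by $I_j$, with $Z\cap I_j\subseteq (F^j)^G$. By Lemma 1.1 we may assume that $j\mapsto F^j$ is constructible and that $F^j$ is defined, small and thin for all $j<\theta$. Put $F_\nu=E_j\wedge F^j_\nu$ for $\nu\in I_j$, and $F_\nu=0$ for other $\nu$. Then $F$ is small and $Z\subseteq F^G$.

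To win the game for $F$, player II runs her strategy for $E$ on the side. Let $q_j$ be its move in round $j$. If $q_j\wedge E_j=0$, she plays $q_j$ throughout $I_j$ and records a pass. Otherwise she follows on $I_j$ a winning strategy for $F^j$ from $q_j\wedge E_j$, joining $q_j-E_j$ to each move. The final move of that strategy, joined with $q_j-E_j$, is a legal reply for I in round $j$ of the side game. The last move of the side game is nonzero and lies below all moves made. $\dashv$

## Section Two. The Successor Step

Keep $B$ and $\mu$ as above, and let $\kappa=\mu^+$. Throughout this section $G$ denotes a $B$-generic filter.

For $\kappa\le\zeta<\kappa^+$, a *filtration of $\zeta$* is an increasing continuous sequence $M=\langle M_\delta\mid\delta\in C\rangle$ of sets of size at most $\mu$ with union $\zeta$. Here $C$ is CUB in $\kappa$, $0\in C$, $M_0=\emptyset$ and $M_\delta\cap\kappa=\delta$. Let $\pi_\delta:M_\delta\to\rho_\delta$ be the order isomorphism onto an ordinal. It is the identity on $\delta$. Let $\delta^*$ be the successor of $\delta$ in $C$. If $M'$ is a filtration of $\zeta'\ge\zeta$, then $M'_\delta\cap\zeta=M_\delta$ on a CUB set.

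We fix a sequence given by the following principle, which is verified in Section Five.

**Collapsing $\diamondsuit$.** *There is $\langle r_\delta,\eta_\delta,N_\delta\mid0<\delta<\kappa\rangle$, with $r_\delta\in B^+$, $\eta_\delta<\kappa$ and $N_\delta$ a small thin sequence of length $\kappa$, which has the following property. Suppose that $r\in B^+$, $\eta<\kappa$, $\langle M_\delta\mid\delta\in C\rangle$ is a filtration of $\zeta$, and $N$ is a small thin sequence of length $\zeta$. Then for some positive $\delta\in C$ we have $r_\delta=r$, $\eta_\delta=\eta$, and $N_\delta(\pi_\delta(\nu))=N(\nu)$ for all $\nu\in M_\delta$.*

Fix also a winning strategy $\sigma_\delta$ for II in the game for $N_\delta$ from $r_\delta$. A *$\delta$-play of length $\rho<\kappa$* is a partial play according to $\sigma_\delta$ which stops after II's move in round $\rho$. Its last move is nonzero and below $r_\delta$.

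A *precondition* is a tuple $x=(\zeta,C,M,u,e)$ where:

1) $M=\langle M_\delta\mid\delta\in C\rangle$ is a filtration of $\zeta$.

2) For positive $\delta\in C$, $u(\delta)$ is a $\delta$-play of length $\rho_\delta$. Its last move is denoted $a(\delta)$.

3) $e:\zeta\to B$, and $e(\delta)=1$ for $\delta\in C$.

Primes and indices on $x$ are inherited by the objects attached to it. In $L[G]$, the *piece* of $x$ at $\delta\in C$ is
$$P_\delta=\{\nu\in M_{\delta^*}\setminus M_\delta\mid e(\nu)\in G\}.$$
We shall specify $e$ by describing the pieces. For $A\subseteq C$ let $H(A)=\bigcup_{\delta\in A}P_\delta$. For positive $\delta\in C$, a set $K\subseteq M_\delta$ *fits* $\delta$ if
$$a(\delta)\in G\qquad\text{and}\qquad\pi_\delta[K]=N_\delta^G\cap\rho_\delta .$$
An *$x$-path* is a bounded $A\subseteq C$ such that $0\in A$ and $H(A\cap\delta)$ fits $\delta$ for each positive $\delta\in A$. Let
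$$[x]=\{H(A)\mid A\text{ is an $x$-path}\}.$$
The following facts are immediate, for $A$ a path and $H=H(A)$.

(A) $A=H\cap C$. For $\delta\in C$ we have $H(A\cap\delta)=H\cap M_\delta$. The set $H\cap[\delta,\delta^*)$ equals $P_\delta\cap\kappa$ if $\delta\in A$ and is empty otherwise.

(B) For positive $\delta\in A$, the set $H\cap M_\delta$ is the unique set which fits $\delta$. In particular $H\cap\delta=N_\delta^G\cap\delta$, which is good.

(C) By (B), a path contained in another is an initial segment of it. So $[x]$ is closed under unions of chains, provided the union is bounded in its intersection with $\kappa$.

A *condition* is a precondition for which it is forced that
$$H\in[x]\text{ and }H\cap C\text{ is good}\ \Longrightarrow\ H\text{ is good}.$$
Let $Q$ be the set of conditions. It is nonempty: take $\zeta=C=\kappa$ and any $u$. In $L[G]$ we order $Q$ by putting $x'\le x$ iff

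- $\zeta\le\zeta'$, and $u'(\delta)$ extends $u(\delta)$ for all $\delta$ in some constructible CUB set;
- $H\cap\zeta\in[x]$ for all $H\in[x']$.

The same definition applies to preconditions. Note that $x'\le x$ implies $P_0\subseteq P_0'\cap\zeta\in[x]$.

Say that $x'$ and $x$ *cohere at* a positive $\delta\in C\cap C'$ if $M'_\delta\cap\zeta=M_\delta$ and $u'(\delta)$ extends $u(\delta)$. Then $\pi_\delta\subseteq\pi'_\delta$ and $a'(\delta)\le a(\delta)$, so:

(D) If $x'$ and $x$ cohere at $\delta$ and $K$ fits $\delta$ for $x'$, then $K\cap\zeta$ fits $\delta$ for $x$.

Write $x'\preceq x$ if $1\Vdash x'\le x$, $C'\subseteq C$, and the two cohere at every positive $\delta\in C'$.

Let $B'$ be the completion of $B^+\times Q$, where $(q',x')\le(q,x)$ iff $q'\le q$ and $q'\Vdash x'\le x$. We regard $B$ as a complete subalgebra of $B'$ and write $q\wedge\|x\|$ for the value of $(q,x)$. Thus $\|x\|$ meets every element of $B^+$. Let $Y$ be the union of the sets $P_0\cap\kappa$, for $x$ in the $Q$-generic, and let
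$$Y_z=[\![z\in Y]\!]\in B'\qquad(z<\kappa).$$
By considering a common extension in the generic we see:

(E) If $x$ is in the generic and $z\in Y$, then $z\in H$ for some $H\in[x]$ with $H\cap\kappa\subseteq Y$.

**Lemma 2.1.** (Mixing) *Suppose $x,x'\in Q$, $\delta\in C$, $\gamma<\kappa$, and $F\in B^+$ forces that $x'\le x$ and $\delta\in P'_0$. Then there is a condition $x''\preceq x$ such that:*

(a) *$C'',M'',u''$ agree with $C,M,u$ up to and including $\delta$, and the next element of $C''$ is at least $\gamma$.*

(b) *$F\wedge Y_\delta\wedge\|x''\|\le\|x'\|$, and $F\Vdash P''_\delta=P'_0\setminus M_\delta$. If $\delta=0$ then $F\Vdash x''\le x'$.*

(c) *If $H\in[x'']$, and $F\notin G$ or $\delta\notin H$, then $P''_\varepsilon=P_\varepsilon$ for all $\varepsilon\in H\cap C''$.*

We say that $x''$ is obtained by *mixing $x'$ into $x$ at $\delta$ under $F$*.

*Proof.* Choose a CUB set $D\subseteq C\cap C'$, above $\delta$ and $\gamma$, on which $x'$ and $x$ cohere. Let $\zeta''=\zeta'$ and $C''=(C\cap(\delta+1))\cup D$. Take $M''$ and $u''$ from $x$ at points $\le\delta$, and from $x'$ on $D$. Put
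$$P''_\varepsilon=\begin{cases}P'_0\setminus M_\delta&\text{if }\varepsilon=\delta\text{ and }F\in G,\\ P'_\varepsilon&\text{if }\varepsilon\in D,\ F\in G\text{ and }\delta\in N_\varepsilon^G,\\ P_\varepsilon&\text{otherwise.}\end{cases}$$
Let $A$ be an $x''$-path and $H=H''(A)$. For $\varepsilon\in A\cap D$ we have $\delta\in N_\varepsilon^G$ iff $\delta\in A$, by (B).

If $F\notin G$ or $\delta\notin A$, then all the pieces used in $H$ are pieces of $x$. This proves (c). By (D), $A$ is an $x$-path giving the same set $H$.

Suppose instead that $F\in G$ and $\delta\in A$. The set $P'_0\cap\zeta$ belongs to $[x]$ and contains $\delta$. So $P'_0\cap M_\delta=H\cap M_\delta$, since both fit $\delta$ for $x$, or both are empty if $\delta=0$. Hence $H''(A\cap(\delta+1))=P'_0$, and $\{0\}\cup(A\cap D)$ is an $x'$-path giving the set $H$.

In both cases $H\cap\zeta\in[x]$, and $H$ is good if $A$ is. So $x''$ is a condition and $x''\preceq x$.

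Finally suppose $(q_1,x_1)\le(F,x'')$ and $q_1\Vdash\delta\in P^1_0$. Then $q_1$ forces every member of $[x_1]$ to contain $\delta$, and so by the second case $q_1\Vdash x_1\le x'$. Such pairs are dense below $F\wedge Y_\delta\wedge\|x''\|$, and if $\delta=0$ then $(F,x'')$ is one of them. This gives (b). $\dashv$

Taking $x'=x$, $\delta=0$ and $F=1$, we see that the least positive element of $C$ can be made as large as we like without changing $P_0$.

Now let $\langle x_i\mid i<\theta\rangle$ be a $\preceq$-descending sequence of conditions, with $\theta\le\kappa$ a limit ordinal, and let $C=\bigcap_iC_i$. If $\theta=\kappa$, assume that $C$ is unbounded and that $M^i_\delta$ is eventually constant for each $\delta\in C$. The *limit* of the sequence is the precondition $x$ with this $C$ and
$$\zeta=\sup_i\zeta_i,\qquad M_\delta=\bigcup_iM^i_\delta,\qquad P_\delta=\bigcup_iP^i_\delta,$$
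where $u(\delta)$ is the shortest $\delta$-play extending all the $u_i(\delta)$. This play has length $\rho_\delta$, because each $M^i_\delta$ is an initial segment of $M_\delta$.

The sequence is *continuous* if each term with a limit index is the limit of its predecessors. Define
$$J(H)=\{i<\theta\mid P^{i+1}_\delta\ne P^i_\delta\text{ for some }\delta\in H\cap C_{i+1}\}.$$

**Lemma 2.2.** (Limits) *Let $x$ be the limit of a continuous sequence. Then $x\preceq x_i$ for all $i$. If $H\in[x]$, and both $H\cap C$ and $J(H)$ are good, then $H$ is good.*

*Proof.* For the first assertion we show, by induction on the ordertype of an $x$-path $A$, that $H(A)\cap\zeta_i\in[x_i]$ for all $i$. If $A$ has no maximum, this follows from (C).

Otherwise let $\delta=\max A$ and $K_i=(H(A\cap\delta)\cap\zeta_i)\cup P^i_\delta$. Then $K_i\in[x_i]$: this is trivial if $\delta=0$, and otherwise follows from induction and (D). For $i\le i'$, the set $K_{i'}\cap\zeta_i$ belongs to $[x_i]$ and contains $\delta$, so it includes $P^i_\delta$. Thus the $K_i$ increase, and their union is $H(A)$. Now apply (C) to the chain $\langle K_{i'}\cap\zeta_i\mid i'\ge i\rangle$.

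For the second assertion fix $\delta\in H\cap C$, and let $\delta_i$ be its successor in $C_i$. The set $(H\cap M^i_\delta)\cup P^i_\delta$ belongs to $[x_i]$. Its trace on $C_i$ is contained in $(H\cap\delta)\cup\{\delta\}$, which is good by (B) and Lemma 1.2. Since $x_i$ is a condition, $P^i_\delta$ is good.

By (A), $H\cap[\delta,\delta_i)=P^i_\delta\cap\kappa$. So by continuity $H\cap[\delta,\delta^*)$ is the union of the good set $H\cap[\delta,\delta_0)$ and the good sets $H\cap[\delta_i,\delta_{i+1})$. The latter are empty unless $i\in J(H)$. By Lemma 1.2, $H\cap[\delta,\delta^*)$ is good. Summing over $\delta\in H\cap C$ shows that $H\cap\kappa$ is good.

It follows that each $H\cap\zeta_i$ is good, since $x_i$ is a condition. Also $H\cap[\zeta_i,\zeta_{i+1})$ is empty unless $i\in J(H)$. One more application of Lemma 1.2 shows that $H$ is good. $\dashv$

**Corollary 2.3.** *Let $E$ be thin in $B$, of limit length $\theta<\kappa$. Suppose $\langle x_i\mid i<\theta\rangle$ is continuous, and each $x_{i+1}$ either equals $x_i$ or is obtained from it by mixing at $0$ under some $F\le E_i$. Then the limit is a condition.*

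*Proof.* By Lemma 2.1(c), $J(H)\subseteq E^G$. $\dashv$

**Lemma 2.4.** (Extendibility) *It is forced that $\delta\mapsto\eta_\delta$ maps $Y\setminus\{0\}$ onto $\kappa$, and hence that $Y$ is unbounded in $\kappa$. Moreover $Y\notin L$, and the proper initial segments of $Y$ belong to $L[G]$.*

*Proof.* Fix $(q,x)$ and $\eta<\kappa$. As $\{0\}$ is a path, $P_0$ is good. So there are a nonzero $r\le q$ and a small thin $N$ of length $\zeta$ with $r\Vdash P_0\subseteq N^G$. Decreasing the terms of $N$, we may assume that $r\Vdash P_0=N^G$. Take $\delta$ as in Collapsing $\diamondsuit$. Then $0\ne a(\delta)\le r$, and $a(\delta)$ forces that $P_0$ fits $\delta$.

Define $x'$ by deleting $(0,\delta]$ from $C$ and setting $P'_0=P_0\cup P_\delta$ if $a(\delta)\in G$, and $P'_0=P_0$ otherwise. If $A$ is an $x'$-path then $A\cup\{\delta\}$ in the first case, and $A$ in the second, is an $x$-path giving the same set. So $x'$ is a condition, $x'\preceq x$, and $(a(\delta),x')$ forces $\delta\in Y$.

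By (A) and (E), each condition forces that $Y$ agrees with $P_0$ below the least positive element of $C$. That element can be raised without changing $P_0$. This proves the claim about initial segments. It also gives an extension of $(q,x)$ forcing $\delta\notin Y$, so $Y\notin L$. $\dashv$

**Lemma 2.5.** (Persistence) *If $E$ is thin in $B$ and has length less than $\kappa$, then $E$ is thin in $B'$. Consequently $\langle Y_z\mid z<\gamma\rangle$ is thin in $B'$ for each $\gamma<\kappa$.*

*Proof.* From $q\wedge\|x_0\|$, player II plays moves $q_i\wedge\|x_i\|$. The $q_i$ come from a side game in $B$, in which she follows a winning strategy from $q$.

Let $b_i$ be the reply of I. If $q_i\wedge E_i=0$, she records a pass and puts $x_{i+1}=x_i$. Otherwise $b_i\wedge E_i\ne0$, and she chooses $(F,x')\le(q_i\wedge E_i,x_i)$ with value below $b_i$. She obtains $x_{i+1}$ by mixing $x'$ into $x_i$ at $0$ under $F$, and records $(q_i-E_i)\vee F$ as the reply in the side game. Then
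$$q_{i+1}\wedge\|x_{i+1}\|\le\big((q_i-E_i)\wedge\|x_i\|\big)\vee\big(F\wedge\|x'\|\big)\le b_i .$$
At limits she uses Corollary 2.3. Her last move is nonzero because the last side move is.

For the second assertion, there are densely many $(q,x)$ such that $C\cap\gamma\subseteq\{0\}$ and $q\Vdash P_0\subseteq E^G$ for some thin $E$ from $B$. Below such a pair, $Y_z\le E_z$ for all $z<\gamma$. $\dashv$

For the rest of this section assume that the constant sequence $\langle 1\mid n<\omega\rangle$ is thin in $B$. The next two lemmas concern the game for $\langle Y_z\mid z<\kappa\rangle$.

**Lemma 2.6.** *Suppose $0\neq c\le\|x\|\wedge Y_\delta$. Starting from $c$, player II can play the rounds $z\in[\delta,\gamma)$, for some $\gamma\in(\delta,\kappa)$ determined during the play, so as to achieve the following. There is $(F,x')\in B^+\times Q$ whose value is below all the moves, such that $F$ forces $x'\le x$ and $\delta\in P'_0\cap\kappa\subseteq\gamma$.*

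*Proof.* She chooses $(F_0,x_0)\le(1,x)$ with value below $c$ such that $F_0\Vdash\delta\in P^0_0$. On the side she follows a winning strategy in $B$ for $\langle 1\mid n<\omega\rangle$ from $F_0$.

Given $(F_n,x_n)$, let $q_n\le F_n$ be her side move in round $n$. Let $\gamma_n$ be the least positive element of $C_n$, and let $\gamma_{-1}=\delta$. By Lemma 2.5 she can play the rounds in $[\gamma_{n-1},\gamma_n)$ with a winning strategy from $q_n\wedge\|x_n\|$. She then chooses $(F_{n+1},x_{n+1})\le(q_n,x_n)$ with value below all these moves. By mixing at $0$ she arranges that $x_{n+1}\preceq x_n$. She records $F_{n+1}$ as the reply in the side game.

Let $F$ be her last side move, $x'$ the limit of the $x_n$, and $\gamma=\sup_n\gamma_n$. Since $\omega$ is good, $x'$ is a condition by Lemma 2.2. Finally $P'_0\cap\kappa=\bigcup_nP^n_0\cap\kappa\subseteq\gamma$. $\dashv$

**Lemma 2.7.** (Fusion) *$\langle Y_z\mid z<\kappa\rangle$ is thin in $B'$.*

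*Proof.* We give a strategy for II from $q\wedge\|x_0\|$. She divides $\kappa$ into blocks $[\delta_\xi,\delta_{\xi+1})$, where $\langle\delta_\xi\mid\xi<\kappa\rangle$ is increasing and continuous and $\delta_0=0$. She also builds elements $F_\xi\in B$ and a continuous $\preceq$-descending sequence of conditions $x_\xi$ with $C_\xi\cap(\delta_\xi+1)=\{\delta_\iota\mid\iota\le\xi\}$. She ensures that
$$b_\xi=q\wedge\|x_\xi\|\wedge\bigwedge_{\iota<\xi}(-Y_{\delta_\iota}\vee F_\iota)$$
lies below all moves made before round $\delta_\xi$.

*Block $\xi$.* Write $\delta=\delta_\xi$. If $\xi>0$, let $a_\xi=a(\delta)$ and $D_\xi=N_\delta(\rho_\delta)$, both computed from $x_\xi$. Thus $D_\xi$ is the term of $N_\delta$ which governs the next reply in the $\delta$-play. Let $a_0=D_0=1$. Put
$$c_\xi=b_\xi\wedge Y_\delta\wedge a_\xi\wedge D_\xi .$$
Note that $c_0\ne0$, since $Y_0=1$.

If $c_\xi=0$, let $F_\xi=0$, $x_{\xi+1}=x_\xi$ and $\gamma=\delta$.

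If $c_\xi\ne0$, she runs the procedure of Lemma 2.6 from $c_\xi$, with $x=x_\xi$. In round $z$ she plays the move which it prescribes, joined with
$$d_z=b_\xi\wedge[\![Y\cap[\delta,z]=\emptyset]\!].$$
Since $d_z$ is disjoint from both $Y_\delta$ and $Y_z$, the reply of I is the join of $d_z$ with a legal reply for the procedure. The procedure ends with an ordinal $\gamma$ and a pair $(F_\xi,x')$. As $F_\xi\wedge\|x'\|\le c_\xi$, we have $F_\xi\le q\wedge a_\xi\wedge D_\xi$. She obtains $x_{\xi+1}$ by mixing $x'$ into $x_\xi$ at $\delta$ under $F_\xi$, using this $\gamma$.

In either case let $\delta_{\xi+1}$ be the successor of $\delta$ in $C_{\xi+1}$. By (A) and (E), $\|x_{\xi+1}\|$ forces that if $z\in Y\cap[\delta,\delta_{\xi+1})$, then $\delta\in Y$ and $z\in P^{\xi+1}_\delta$. With Lemma 2.1(b) this has two consequences.

First, $b_{\xi+1}$ is below all moves made so far. Indeed $b_{\xi+1}\le b_\xi$, and if $c_\xi\ne 0$ then
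$$b_{\xi+1}\wedge Y_\delta\le F_\xi\wedge\|x'\|\qquad\text{and}\qquad b_{\xi+1}-Y_\delta\le d_z\quad(\delta\le z<\gamma).$$
Second, $b_{\xi+1}\wedge Y_z=0$ for $\gamma\le z<\delta_{\xi+1}$. She plays $b_{\xi+1}$ in these remaining rounds of the block, and I must pass.

*Limits.* For limit $\xi\le\kappa$, let $x_\xi$ be the limit of the earlier conditions. It is defined for $\xi=\kappa$ by Lemma 2.1(a). If $H\in[x_\xi]$ then $J(H)\subseteq\{\iota<\xi\mid\delta_\iota\in H\}$ by Lemma 2.1(c), and this set is good whenever $H\cap C_\xi$ is. So $x_\xi$ is a condition by Lemma 2.2.

*The last move.* Write $x_\kappa=(\zeta,C,M,u,e)$, so that $C=\{\delta_\xi\mid\xi<\kappa\}$. We define $x^+$ by adding the single new ordinal $\zeta$, putting it into $P_0$ and into each $M_\delta$ with $\delta>0$. This raises each such $\rho_\delta$ by one, so each $\delta$-play must be continued for one round.

At $\delta=\delta_\xi>0$, the data $M_\delta$ and $u(\delta)$ are still those of $x_\xi$. Let I reply with $(a_\xi-D_\xi)\vee F_\xi$ if $c_\xi\ne0$, and pass otherwise. This is legal. Let $a^+(\delta)$ be the answer of $\sigma_\delta$. By (D), every $x^+$-path is an $x_\kappa$-path, and the corresponding sets differ only by the point $\zeta$. So $x^+$ is a condition and $x^+\preceq x_\kappa$.

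Player II plays $w=F_0\wedge\|x^+\|$, which is nonzero. We check by induction that $w\le b_\xi$ for all $\xi$. This is clear for $\xi\le1$ and at limits. Suppose $w\le b_\xi$ with $\xi>0$, and let $\delta=\delta_\xi$. If $\delta\in H\in[x^+]$, then $H\cap M^+_\delta$ fits $\delta$ and contains $\zeta$, which collapses to $\rho_\delta$. So $a^+(\delta)\wedge D_\xi\in G$. By (E),
$$w\wedge Y_\delta\le a^+(\delta)\wedge D_\xi .$$
If $c_\xi=0$, it follows that $w\wedge Y_\delta\le c_\xi=0$. If $c_\xi\neq0$, it follows that $w\wedge Y_\delta\le F_\xi$. Either way $w\le b_{\xi+1}$. So $w$ is a legal move, and II wins. $\dashv$

## Section Three. The Iteration

We define a full support iteration $\langle \mathbb P_k\mid k\in ORD\rangle$, with $\mathbb P_0$ trivial. Let $B_k$ be the completion of $\mathbb P_k$, and write $\|p\|$ for the value of $p$. Let $\mu_k$ be the least infinite cardinal which is at least $\operatorname{card}(B_k)$ and at least $\kappa_j$ for all $j<k$. Let $\kappa_k=\mu_k^+$. Build $Q_k$ from $B_k$ and $\mu_k$ as in Section Two, making all choices $<_L$-least.

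At stage $k$ we either force with $Q_k$ or do nothing. Precisely, let $R_k=\{\mathbf 1\}\cup(B_k\times Q_k)$. Given a $B_k$-generic $G_k$, order $R_k$ by making $\mathbf 1$ largest and putting $(c',x')\le(c,x)$ iff
$$(c'\in G_k\leftrightarrow c\in G_k)\quad\text{and}\quad(c\in G_k\to x'\le x).$$
The conditions of $\mathbb P_i$ are all functions $p$ on $i$ with $p(k)\in R_k$ for each $k$. We put $p'\le p$ iff $p'\restriction k\Vdash p'(k)\le p(k)$ for all $k<i$. As usual, $B_j$ is a complete subalgebra of $B_i$ for $j\le i$.

Stage $k$ is *on* if the generic contains a pair $(c,x)$ at $k$ with $c\in G_k$. It then adds the set $Y^k\subseteq\kappa_k$ of Section Two. Otherwise it is *off*, in which case $L[G_{k+1}]=L[G_k]$ and we put $Y^k=\emptyset$. Below the value "$k$ is on", $B_{k+1}$ is the algebra $(B_k)'$.

A *tail* on $[j,i)$ is a sequence $t=\langle(c_k,x^k)\mid j\le k<i\rangle$. Its value $\|t\|$ is that of the condition which is $\mathbf 1$ below $j$ and agrees with $t$ elsewhere. For $s\in\mathbb P_j$ we have $\|s^\frown t\|=\|s\|\wedge\|t\|$, so $\|t\|$ meets every element of $B_j^+$.

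**Lemma 3.1.** *If $E$ is thin in $B_j$ and has length less than $\kappa_j$, then $E$ is thin in $B_i$ for all $i\ge j$.*

*Proof.* We use induction on $i$. It suffices to start from $q\wedge\|t_0\|$, where $q\in B_j^+$ and $t_0$ is a tail on $[j,i)$. Player II plays moves $q_\iota\wedge\|t_\iota\|$, where the $q_\iota$ come from a side game in $B_j$ and $t_\iota(k)=(c_k,x^k_\iota)$.

If $q_\iota\wedge E_\iota=0$, she records a pass and keeps $t_\iota$. Otherwise she chooses $p'=s^\frown t'\le s^\frown t_\iota$, with $s\in\mathbb P_j$, such that $\|s\|\le q_\iota\wedge E_\iota$ and $\|p'\|$ is below the reply of I.

For $j\le k<i$ write $p'(k)=(c',x')$ and let $F=\|p'\restriction k\|\wedge c_k$. Then $F\le E_\iota$ and $F\Vdash x'\le x^k_\iota$. Obtain $x^k_{\iota+1}$ by mixing $x'$ into $x^k_\iota$ at $0$ under $F$, or let it be $x^k_\iota$ if $F=0$. By Lemma 2.1(b) and induction on $k$,
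$$s^\frown t_{\iota+1}\le p' .$$
Also $\|t_{\iota+1}\|\le\|t_\iota\|$. She records $(q_\iota-E_\iota)\vee\|s\|$ as the reply in the side game. As in Lemma 2.5, her next move is then below the reply of I.

In limit rounds she takes the limit in each coordinate $k$. This is a condition by Corollary 2.3, since by induction $E$ is thin in $B_k$. Her last move is nonzero because the last side move is. $\dashv$

Every sequence is thin in the trivial algebra $B_0$. So $\langle 1\mid n<\omega\rangle$ is thin in every $B_k$, and Lemma 2.7 applies at every stage. Hence the sequence of values $[\![z\in Y^k]\!]$, $z<\kappa_k$, is thin in $B_{k+1}$. By Lemma 3.1 it is thin in all later algebras.

**Corollary 3.2.** *In each $L[G_i]$, the set $\omega$ and the sets $Y^k$, $k<i$, are shattered. If $j<k<i$ and stage $k$ is on, then $Y^k$ has larger ordertype than $Y^j$.*

*Proof.* The first assertion follows from Lemma 1.1. If the second failed, some function from $Y^j$ onto $Y^k$ would extend to a constructible function on $\kappa_j$. But $Y^k$ is unbounded in the $L$-regular cardinal $\kappa_k>\kappa_j$. $\dashv$

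## Section Four. Proof of the Theorem

Let $X$ denote the class of odd ordinals $k$ such that stage $k$ is on. A condition in $\mathcal P$ is a $p\in\mathbb P_i$, for some $i=\operatorname{lh}(p)$, such that:

1) No $p(k)$ is $\mathbf 1$, and $p$ forces that all even stages below $i$ are on.

2) For every $i'\ge i$, $p$ forces in $\mathbb P_{i'}$ that $X\cap i$ is shattered.

We put $p'\le p$ iff $\operatorname{lh}(p')\ge\operatorname{lh}(p)$ and $p'\restriction\operatorname{lh}(p)\le p$.

The set $\mathcal P\cap\mathbb P_i$ is open in $\mathbb P_i$. Any condition can be lengthened arbitrarily, by switching the new even stages on and the new odd stages off. We may also switch one new odd stage on.

Therefore, if $G$ is $\mathcal P$-generic, its restrictions $G_i$ are $\mathbb P_i$-generic and $X$ is unbounded. Each name involves only conditions of bounded length, so $L[G]=\bigcup_iL[G_i]$. Hence $\omega$, the sets $Y^k$ and the sets $X\cap i$ are shattered in $L[G]$. In particular $L[G]$ has no new $\omega$-sequences of ordinals. Also $Y^0\notin L$, so $L[G]\ne L$.

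Recall that $\mathcal P$ is *pretame* if for every $p$ and every definable sequence $\langle D_\xi\mid\xi<\lambda\rangle$ of dense classes, there are $p^*\le p$ and a set $\langle d_\xi\mid\xi<\lambda\rangle$ such that each $d_\xi\subseteq D_\xi$ is predense below $p^*$. For pretame forcings the forcing relation is definable, the truth lemma holds, and the extension satisfies ZFC without Power Set (Friedman [00], Section 2.2).

**Lemma 4.1.** *$\mathcal P$ is pretame, and $L[G]\models ZFC$.*

*Proof.* Fix $p$ and $\langle D_\xi\mid\xi<\lambda\rangle$. By Corollary 3.2 we may lengthen $p$ and find an even $j<\operatorname{lh}(p)$ such that $p$ forces $Y^j$ to have ordertype at least $\lambda$. Write $p=\bar p^\frown t_0$ with $\bar p\in\mathbb P_{j+1}$, and let $E_z=[\![z\in Y^j]\!]$ for $z<\kappa_j$.

We repeat the construction of Lemma 3.1, now letting the tails grow in length. It produces the moves $q_z$ of a winning strategy for $E$ in $B_{j+1}$ from $\|\bar p\|$, and descending tails $t_z$ on $[j+1,i_z)$, for $z\le\kappa_j$. We shall have $\bar p^\frown t_z\in\mathcal P$.

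If $q_z\wedge E_z=0$, record a pass and keep $t_z$. Otherwise choose $p'_z=s_z{}^\frown t'$ in $\mathcal P$, below $\bar p^\frown t_z$, such that:

- $\|s_z\|\le q_z\wedge E_z$;
- for some $\xi(z)$, $s_z$ forces that $z$ is the $\xi(z)$-th element of $Y^j$;
- $p'_z\in D_{\xi(z)}$ if $\xi(z)<\lambda$.

Let $i_{z+1}=\operatorname{lh}(p'_z)$. Below $i_z$, define $t_{z+1}$ by mixing as in Lemma 3.1. At a new coordinate $k$, with $p'_z(k)=(c',x')$, let $t_{z+1}(k)$ be $(1,x')$ if $k$ is even and $(c'\wedge\|s_z\|,x')$ if $k$ is odd. Then $s_z{}^\frown t_{z+1}\le p'_z$. Record $(q_z-E_z)\vee\|s_z\|$ as the reply of I. At limits take the limit in each coordinate, which is a condition by Corollary 2.3 and Lemma 3.1.

To see that $\bar p^\frown t_z$ satisfies 2), consider any $\mathbb P_{i'}$-generic containing it. The set $X\cap i_0$ is shattered, since the generic contains $p$. For $y<z$, the set $X\cap[i_y,i_{y+1})$ is empty unless $s_y$ is in the generic. In that case $y\in Y^j$ and $p'_y$ is in the generic, so this set is shattered. As $Y^j$ is shattered, Lemma 1.2(a) shows that $X\cap i_z$ is shattered.

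Choose $s\le\bar p$ with $\|s\|\le q_{\kappa_j}$. Let $p^*=s^\frown t_{\kappa_j}$ and $d_\xi=\{p'_z\mid\xi(z)=\xi\}$. Given $\xi<\lambda$, any extension of $p^*$ can be strengthened in its first $j+1$ coordinates to force, for some $z$, that $z$ is the $\xi$-th element of $Y^j$. Its restriction to $j+1$ then has value below $q_{\kappa_j}\wedge E_z\le\|s_z\|$. So $\xi(z)=\xi$, and the extension is compatible with $p'_z$. Thus $d_\xi$ is predense below $p^*$.

Finally, every subset of $\lambda$ in $L[G]$ belongs to $L[Y^j]$, since $Y^j$ is shattered and has ordertype at least $\lambda$. Every set in $L[G]$ is in bijection with an ordinal, so Power Set holds. $\dashv$

In the next lemma cofinalities are computed in $L[G]$, and $\kappa_k^+$ is computed in $L$.

**Lemma 4.2.** *For odd $k$, $k\in X$ iff $\operatorname{cof}(\kappa_k)\ne\operatorname{cof}(\kappa_k^+)$.*

*Proof.* Suppose that a stage $l$ is on, and let $\lambda_l$ be the ordertype of $Y^l$. Lemma 2.4 and the fact that $Y^l$ is shattered give the following.

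(a) Every sequence of ordinals of length less than $\lambda_l$ belongs to $L[G_l]$, as it is constructible from a proper initial segment of $Y^l$.

(b) There is a map from $\lambda_l$ onto $\kappa_l$.

(c) Every map from $\lambda_l$ to $\kappa_l^+$ is bounded, as its range is covered by the range of a constructible function on $\kappa_l$.

If $k\in X$, then (b) and (c) give $\operatorname{cof}(\kappa_k)\le\lambda_k<\operatorname{cof}(\kappa_k^+)$.

Suppose $k\notin X$. Then $L[G_{k+1}]=L[G_k]$, and both $\kappa_k$ and $\kappa_k^+$ are regular in this model, since $\operatorname{card}(B_k)<\kappa_k$. Stage $k+1$ is on, and we claim that $\lambda_{k+1}\le\kappa_k$.

If not, the first $\kappa_k$ elements of $Y^{k+1}$ form a shattered set in $L[G_k]$. A single element of $G_k$ forces $\kappa_k$ many ordinals into this set, so it has a constructible subset of ordertype $\kappa_k$. That subset is shattered, so every subset of $\kappa_k$ is constructible. This contradicts $Y^0\notin L$.

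Now $\lambda_{k+1}\le\kappa_k<\kappa_k^+\le\kappa_{k+1}$. By (a) and (b) for $l=k+1$, both $\kappa_k$ and $\kappa_k^+$ have cofinality $\lambda_{k+1}$. $\dashv$

The sequence $\langle\kappa_k\mid k\in ORD\rangle$ is definable in $L$ without parameters, so $X$ is definable in $L[G]$ without parameters. It is a proper class of nonzero ordinals whose proper initial segments are shattered. The reduction following the statement of the Theorem now gives $j$. Only Collapsing $\diamondsuit$ remains to be checked.

## Section Five. Collapsing Diamond

By Jensen [72], in $L$ there is a sequence $\langle S_\delta\mid\delta<\kappa\rangle$ such that for every $S\subseteq\kappa$, the set of $\delta$ with $S\cap\delta=S_\delta$ is stationary. Identify $B$ with a subset of $\mu$.

Using Gödel pairing, $S_\delta$ may code an element $r\in B^+$, an ordinal $\eta<\delta$, a wellordering of $\delta$, and a function from $\delta$ to $B$. If it does, list the values of the function in the order given by the wellordering, and extend the list by zeros to length $\kappa$. If the result is thin, call it $N_\delta$ and put $r_\delta=r$, $\eta_\delta=\eta$. In all other cases let $N_\delta$ be identically $0$, $r_\delta=1$ and $\eta_\delta=0$. Each $N_\delta$ is small and thin.

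Now let $r,\eta,M,N$ be as in the statement of the principle, and fix a bijection $f:\kappa\to\zeta$. Let $S$ code $r$, $\eta$, the ordering $\{(\alpha,\beta)\mid f(\alpha)<f(\beta)\}$, and $N\circ f$. For CUB many $\delta\in C$ we have $f[\delta]=M_\delta$, and $S\cap\delta$ codes $r$, $\eta$ and the restrictions of the other two objects to $\delta$. Choose such a $\delta$ with $S\cap\delta=S_\delta$. The list read from $S_\delta$ is $N\circ\pi_\delta^{-1}$, which is a subsequence of $N$ and hence thin. So $\delta$ is as required. $\dashv$

Our model has the same reals as $L$. We do not know whether an embedding $j:V\to L$ is consistent with the existence of a nonconstructible real.

## References

Foreman [83] Games played on Boolean algebras, *Journal of Symbolic Logic* 48.

Friedman [92] A simpler proof of Jensen's coding theorem, arXiv preprint, November 1992.

Friedman [00] *Fine Structure and Class Forcing*, de Gruyter.

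Hamkins [13] Every countable model of set theory embeds into its own constructible universe, *Journal of Mathematical Logic* 13.

Hamkins [15] Embeddings of the universe into the constructible universe, current state of knowledge, lecture, CUNY Set Theory Seminar.

Jensen [72] The fine structure of the constructible hierarchy, *Annals of Mathematical Logic* 4.

Kanamori [80] Perfect-set forcing for uncountable cardinals, *Annals of Mathematical Logic* 19.

McAloon [71] Consistency results about ordinal definability, *Annals of Mathematical Logic* 2.
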